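\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{The fixed points of the twist on the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the fixed points of the twist map on the open positroid variety of $\Gr(k,n)$, answering a question of Karp. All fixed points are built from palindromic matrix polynomials of size $\gcd(k,n)$. We determine which spectra occur and the dimension of each resulting family. The totally positive fixed points form a single cell, whose dimension counts certain lattice points in a rectangle. This cell is a point exactly when $k$ and $n$ are coprime or the Grassmannian has finite cluster type. The proofs use linear recurrences and a convex function made from the terms of the Pl\"ucker coordinate superpotential.
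\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we find the fixed points of the twist map of Marsh--Scott \cite{MarshScott} and Muller--Speyer \cite{MullerSpeyer}. Fix $0<k<n$. Write a point $V$ of the complex Grassmannian $\Gr(k,n)$ as the row span of a matrix with columns $v_1,\dots,v_n\in\CC^k$. Let $\Gr(k,n)^\circ$ be the locus where any $k$ cyclically consecutive columns are independent. The \emph{twist} of $V\in\Gr(k,n)^\circ$ is the point $\tau(V)$ whose columns $w_i$ satisfy
\begin{equation}\label{eq:twist}
w_i\cdot v_i=1,\qquad w_i\cdot v_{i+1}=\cdots=w_i\cdot v_{i+k-1}=0,
\end{equation}
with indices read modulo $n$.

For a set $S$ of $k$ roots of $z^n=(-1)^{k-1}$, let $V_S$ be the span of the vectors $(z,z^2,\dots,z^n)$, $z\in S$. Karp \cite{Karp} showed that these are the fixed points of the cyclic shift, and that $V_S$ is fixed by the twist when $S$ is closed under inversion. The $k$ roots nearest to $1$ give a point $V_0$ which is \emph{totally positive}: its Pl\"ucker coordinates are all positive. Karp asked for a classification of the fixed points of $\tau$, and whether $V_0$ is the only totally positive one. Our first result answers the second question.

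\begin{thm}\label{thm:positive}
The totally positive fixed points of the twist form a submanifold of $\Gr(k,n)_{>0}$ diffeomorphic to $\RR^D$, where $D$ is the number of pairs of integers $(a,b)$ such that
\[
0<a<k,\qquad 0<b<n-k,\qquad kb-(n-k)a\ \text{ is an odd multiple of } n.
\]
\end{thm}

Our second result describes all complex fixed points. Throughout, we write
\[
d=\gcd(k,n),\qquad k'=k/d,\qquad n'=n/d.
\]
For a sign $\eps$, let $\cP_\eps$ be the affine space of $d\times d$ matrix polynomials $P(z)$ such that
\[
P(0)\text{ is upper unitriangular},\qquad P(z)=\eps z^{k'}P(1/z)^t.
\]
Let $s$ be another sign. Let $m=(m_\zeta)$ be non-negative integers with sum $k$, indexed by the roots of $\zeta^{n'}=s$, and put $m_\zeta=0$ for all other $\zeta$. Define
\[
Z(s,\eps,m):=\{P\in\cP_\eps : \dim\ker P(\zeta)=m_\zeta \text{ whenever }\zeta^{n'}=s\}.
\]
For $P\in Z(s,\eps,m)$, let $V_P\subset\CC^n$ be the span of the vectors
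\[
(u,\zeta u,\dots,\zeta^{n'-1}u),\qquad \zeta^{n'}=s,\quad u\in\ker P(\zeta).
\]

\begin{thm}\label{thm:all}
Each $V_P$ is a fixed point of the twist. Every fixed point is obtained by changing signs of columns either in some $V_P$, or in a shuffle (Definition \ref{def:shuffle}) of two such points of smaller Grassmannians.

Put $\kappa_\zeta=\eps\zeta^{k'}$ for $\zeta=\pm1$, and
\begin{equation}\label{eq:N}
N:=\frac12\Big(\sum_\zeta m_\zeta(d-m_\zeta)-d+\sum_{\zeta=\pm1}\kappa_\zeta\big(\tfrac d2-m_\zeta\big)\Big).
\end{equation}
The variety $Z(s,\eps,m)$ is non-empty if and only if
\begin{enumerate}
\item[(a)] $m_\zeta=m_{1/\zeta}\le d$ for all $\zeta\neq0$,
\item[(b)] $(-1)^{m_\zeta}=\kappa_\zeta^{\,d}$ for $\zeta=\pm1$, and
\item[(c)] $N\ge0$.
\end{enumerate}
In that case it is smooth of pure dimension $N$.
\end{thm}

\begin{cor}\label{cor:unique}
The following are equivalent.
\begin{enumerate}
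\item $V_0$ is the only totally positive fixed point of the twist.
\item The twist has finitely many fixed points on $\Gr(k,n)^\circ$.
\item $d=1$, or $k\in\{2,n-2\}$, or $(k,n)=(3,6)$.
\end{enumerate}
If $d=1$, the number of fixed points is $2^{n-1}\binom{\lfloor (n-1)/2\rfloor}{\lfloor k/2\rfloor}$.
\end{cor}

By Scott's classification \cite{Scott}, condition (3) says that $k$ and $n$ are coprime or $\Gr(k,n)$ has finite cluster type. Uniqueness first fails for $\Gr(4,8)$ and $\Gr(3,9)$.

\paragraph{\emph{Plan of the paper}} In \S\ref{sec:summary}, we compare these statements with earlier work and outline the proofs. In \S\ref{sec:recurrences}, we express the twist in terms of linear recurrences. Theorem \ref{thm:all} is proved in \S\ref{sec:construction}. Theorem \ref{thm:positive} and Corollary \ref{cor:unique} are proved in \S\ref{sec:positive}. We end in \S\ref{sec:examples} with examples, including an explicit totally positive fixed point other than $V_0$.

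\section{Summary and context}\label{sec:summary}

The twist relates the two kinds of cluster coordinates on the Grassmannian \cite{MarshScott,MullerSpeyer}. Modulo rescaling of columns, it is the Donaldson--Thomas transformation of the cluster structure \cite{Weng}. For cluster varieties of finite type, de Saint Germain--Lu \cite{dSGL} show that this transformation has a unique positive fixed point. Corollary \ref{cor:unique} says precisely how far uniqueness extends among Grassmannians.

The twist is also a form of projective duality. The columns of $V$ are the vertices of an $n$-gon in $\mathbb P^{k-1}$, and $w_i$ is the hyperplane through $k-1$ consecutive vertices. A fixed point therefore gives a self-dual polygon. Fuchs--Tabachnikov \cite{FT} studied self-dual polygons in the complex plane by means of the bilinear form that realizes the duality, and found the dimensions of their moduli spaces. Ch\'avez-C\'aliz \cite{ChavezCaliz} extended their construction to higher dimensions and computed the dimension in certain cases. Positive-dimensional families of complex self-dual polygons were thus already known. For $k=3$, the dimensions that we find for convex polygons agree with those of \cite{FT}; see Example \ref{eg:selfdual}. The contribution of this paper is to treat all $k$ and $n$, to decide which spectra occur, and to describe the positive locus globally.

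We now summarize the arguments. Following Morier-Genoud--Ovsienko--Schwartz--Tabachnikov \cite{MOST}, we view $V$ as the kernel of a difference operator $L$ of order $k$, so that duality becomes transposition. A fixed point is then an operator that is symmetric up to a shift and signs. Once the signs are normalized, its coefficients have periods $k$ and $n$, and so have period $d$. The symbol of such an operator is an element of $\cP_\eps$. When $k$ divides $n$, the symbol is $P_0+\eps zP_0^t$, and one recovers the triangular bilinear forms studied by Bondal \cite{Bondal}.

For the positive locus we use convexity, as in Kerckhoff's solution of the Nielsen realization problem \cite{Kerckhoff}. A Laurent polynomial with positive coefficients is convex in logarithmic coordinates. Galkin \cite{Galkin} used this to find positive critical points of superpotentials, and Ishibashi \cite{Ishibashi} used it to find fixed points of finite subgroups of cluster modular groups. Our function is the product of the terms of the Marsh--Rietsch superpotential \cite{MarshRietsch}, added to its twist. It has a single critical point, at $V_0$, so Morse theory reduces Theorem \ref{thm:positive} to a calculation in one tangent space. That calculation is a sum of residues.

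We work on $\Gr(k,n)^\circ$ only, and do not consider the extension of the twist to smaller positroid varieties. We also do not count the connected components of the complex varieties $Z(s,\eps,m)$. There can be more than one, as Example \ref{eg:exotic} shows.

\section{The twist and linear recurrences}\label{sec:recurrences}

Fix a sign $s$, and identify $\CC^n$ with
\[
\CC^n_s:=\{x:\ZZ\to\CC \mid x_{i+n}=sx_i\}.
\]
This extends the columns of a matrix by $v_{i+n}=sv_i$. The equations \eqref{eq:twist} then hold for all $i\in\ZZ$, whichever sign is chosen. Let $T$ be the shift $(Tx)_i=x_{i+1}$.

For $V\in\Gr(k,n)^\circ$ and $i\in\ZZ$, there is a unique relation
\[
\sum_{j=i}^{i+k}c_{ij}v_j=0,\qquad c_{ii}=1.
\]
Its last coefficient $\gamma_i:=c_{i,i+k}$ is non-zero, and $c_{i+n,j+n}=c_{ij}$. Set all other $c_{ij}$ to zero. We call the $\ZZ\times\ZZ$ matrix $L=(c_{ij})$ the \emph{operator} of $V$.

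A solution of $Lx=0$ is determined by any $k$ consecutive entries, and these may be chosen freely. So $V$ is the kernel of $L$ on the space of all sequences. Conversely, a band matrix of this shape whose kernel lies in $\CC^n_s$ is the operator of a point of $\Gr(k,n)^\circ$.

It is immediate from \eqref{eq:twist} that
\begin{equation}\label{eq:equivariance}
\tau(TV)=T\tau(V),\qquad \tau(hV)=h^{-1}\tau(V)
\end{equation}
for every invertible diagonal $n\times n$ matrix $h$. The next lemma is a normalized form of the duality in \cite{MOST}; its last assertion goes back to \cite{MarshScott}.

\begin{lem}\label{lem:transpose}
We have $\tau(V)=\ker L^t$. The operator of $\tau(V)$ has entries $c_{j,i+k}/\gamma_i$, and
\[
\tau^2(V)=\diag(\gamma)\,T^kV.
\]
\end{lem}

\begin{proof}
Let $G$ be the upper unitriangular matrix with $G_{li}=w_i\cdot v_l$ for $l\le i$. By \eqref{eq:twist}, this formula for $G_{li}$ remains true for $l\le i+k-1$. The relations among the $v_l$ therefore give $LG=1$. Upper unitriangular $\ZZ\times\ZZ$ matrices form a group, so $GL=1$ as well. For $l<j$, this says that
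\[
\Big(\sum_{i=j-k}^{j}c_{ij}w_i\Big)\cdot v_l=0.
\]
The vectors $v_l$ with $l<j$ span $\CC^k$, so $\tau(V)\subset\ker L^t$. The vectors $w_1,\dots,w_k$ are independent, since their pairing with $v_1,\dots,v_k$ is unitriangular. Both spaces thus have dimension $k$, and they are equal.

The $i^{th}$ row of the operator of $\tau(V)$ is row $i+k$ of $L^t$ divided by $\gamma_i$. Applying this twice, the operator of $\tau^2(V)$ has entries $\gamma_ic_{i+k,j+k}/\gamma_j$. Its kernel is $\diag(\gamma)T^kV$.
\end{proof}

In particular, $V$ is fixed by the twist if and only if
\begin{equation}\label{eq:fixed}
c_{j,i+k}=\gamma_i\,c_{ij}\qquad\text{for all } i,j.
\end{equation}
Taking $j=i+k$ shows that $\gamma_i=\pm1$ at a fixed point.

\section{Construction of the fixed points}\label{sec:construction}

\subsection{Normal form}
By \eqref{eq:equivariance}, changing the signs of some columns takes fixed points to fixed points. There is one other elementary construction.

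\begin{mydef}\label{def:shuffle}
Divide the residue classes modulo $d$ into two non-empty sets, of sizes $d_+$ and $d_-$. Let $I_+\sqcup I_-$ be the corresponding partition of $\{1,\dots,n\}$. The \emph{shuffle} of points $V_\pm\in\Gr(k'd_\pm,n'd_\pm)^\circ$ is $V_+\oplus V_-\subset\CC^{I_+}\oplus\CC^{I_-}=\CC^n$.
\end{mydef}

A cyclic interval of length $k$ meets $I_\pm$ in $k'd_\pm$ cyclically consecutive elements. It follows that shuffles lie in $\Gr(k,n)^\circ$, and that any point of $\Gr(k,n)^\circ$ which splits along $I_+\sqcup I_-$ is a shuffle. It also follows that the twist acts on the two summands separately.

Let $V$ be a fixed point. By Lemma \ref{lem:transpose}, it is preserved by $R:=\diag(\gamma)T^k$. As an operator on $\CC^n$, $R$ does not depend on $s$: for $1\le i\le n$, changing $s$ multiplies $\gamma_i$ and $(T^kx)_i$ by the same sign. We have
\[
R^{n'}=\diag(\eta),\qquad \eta_i:=s^{k'}\prod_{r=0}^{n'-1}\gamma_{i+rk}.
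\]
The sign $\eta_i$ depends only on $i$ modulo $d$, and is unaffected by sign changes of columns. We call $V$ \emph{pure} if $\eta$ is constant.

\begin{prop}\label{prop:normal}
A fixed point that is not pure is a shuffle of two pure fixed points. The pure fixed points are the points $V_P$ and their sign changes.

More precisely, let $V$ be pure, and let $(s,\eps)$ be either of the two pairs of signs with $s^{k'}\eps^{n'}=\eta$. Then $V=\diag(\delta)V_P$ for some signs $\delta_i$ and some $P\in Z(s,\eps,m)$. The sequence $\delta$ is unique up to multiplication by a $d$-periodic sequence of signs, and it determines $P$.
\end{prop}

\begin{proof}
Since $\diag(\eta)$ preserves $V$, the space $V$ splits along the sets $I_\pm=\{i:\eta_i=\pm1\}$. The relations among the columns of a summand are relations of $V$, with the same $\gamma_i$. So both summands are pure.

Now let $V$ be pure. There are exactly two pairs $(s,\eps)$ as in the statement, because $k'$ and $n'$ are not both even. Choose one. The product of the signs $\eps\gamma_i$ around each cycle of $i\mapsto i+k$ on $\ZZ/n$ is $1$. Hence there are $n$-periodic signs $\delta_i$ with $\delta_i\delta_{i+k}\gamma_i=\eps$, and they are unique up to one sign on each cycle. Changing signs by $\delta$ replaces $c_{ij}$ by $\delta_i\delta_jc_{ij}$. After this change, \eqref{eq:fixed} reads
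\begin{equation}\label{eq:symmetric}
L=\eps\,T^kL^t.
\end{equation}
Applying \eqref{eq:symmetric} twice shows that $L$ commutes with $T^k$. It also commutes with $T^n$, and so with $T^d$.

A band matrix commuting with $T^d$ is determined by its \emph{symbol}
\[
P(z)_{ab}=\sum_r c_{a,b+rd}\,z^r,\qquad 1\le a,b\le d.
\]
The matrix is upper unitriangular exactly when $P$ is a polynomial with $P(0)$ upper unitriangular. Equation \eqref{eq:symmetric} becomes $P(z)=\eps z^{k'}P(1/z)^t$. Together these conditions force $c_{i,i+k}=\eps$, and $c_{ij}=0$ for $j>i+k$. So the $d$-periodic operators satisfying \eqref{eq:symmetric} correspond to the elements of $\cP_\eps$.

Finally, $\CC^n_s$ is the sum of the eigenspaces $\{(u,\zeta u,\dots):u\in\CC^d\}$ of $T^d$, for $\zeta^{n'}=s$, and $L$ acts on each by $P(\zeta)$. Thus $\ker L\subset\CC^n_s$ if and only if $\sum_\zeta\dim\ker P(\zeta)=k$. In that case $\ker L=V_P$, which is fixed by \eqref{eq:fixed} and has $\eta=s^{k'}\eps^{n'}$.
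\end{proof}

\subsection{Dimension}

\begin{prop}\label{prop:dimension}
If $Z(s,\eps,m)$ is non-empty, then it is smooth of pure dimension $N$.
\end{prop}

\begin{proof}
Fix $P\in Z(s,\eps,m)$, with operator $L$, and let $V=V_P$. Note that $\ker P(\zeta)^t=\ker P(1/\zeta)$, so $m_\zeta=m_{1/\zeta}$.

On band matrices commuting with $T^d$, consider the involution $E^*:=\eps T^kE^t$. The tangent space of $\cP_\eps$ consists of those $E=E^*$ that are supported on $0<j-i<k$. There are $d(k-1)$ such positions $(i,j)$ modulo the period. The involution exchanges $(i,j)$ with $(j,i+k)$ and multiplies by $\eps$. It fixes $d$ positions if $k'$ is even, and none otherwise. Hence
\begin{equation}\label{eq:dimP}
\dim\cP_\eps=\tfrac12 d(k-1)+\tfrac14 d(\kappa_1+\kappa_{-1}).
\end{equation}

Choose one root $\zeta$ of $\zeta^{n'}=s$ from each set $\{\zeta,1/\zeta\}$, and evaluate elements of $\cP_\eps$ at these roots. At $\zeta=\pm1$ we take as target the space of symmetric or skew matrices, according to the sign $\kappa_\zeta$. At other roots the target is the space of all matrices. In each target, the matrices of corank $m_\zeta$ form a smooth subvariety. Its normal space at $P(\zeta)$ is the space of bilinear forms on $\ker P(\zeta)^t\times\ker P(\zeta)$ with the corresponding symmetry. We will show that evaluation is transverse to the product of these subvarieties.

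Let $\mathcal B$ be the space of $T^d$-invariant bilinear forms on $V$, with the involution $\phi^*(x,y):=\eps\phi(y,T^{-k}x)$. Decomposing $V$ into eigenspaces of $T^d$ identifies the sum of the normal spaces with the fixed space $\mathcal B^+$. In particular,
\begin{equation}\label{eq:dimB}
\dim\mathcal B^+=\frac12\sum_\zeta m_\zeta^2+\frac12\sum_{\zeta=\pm1}\kappa_\zeta m_\zeta.
\end{equation}
Up to the factor $n'$, the derivative of evaluation in the normal directions is
\[
\Phi(E)(x,y):=\sum_{i=1}^n x_i\,(Ey)_i,\qquad x,y\in V.
\]
This satisfies $\Phi(E^*)=\Phi(E)^*$.

Let $\phi\in\mathcal B^+$. For each $i$, the entries $y_i,\dots,y_{i+k-1}$ are coordinates on $V$. So every linear map $V\to\CC^n_s$ is given by an $n$-periodic matrix supported on $0\le j-i<k$, and $\phi=\Phi(E)$ for such a matrix $E$. Average $E$ over conjugation by powers of $T^d$, and then replace it by $(E+E^*)/2$. Now $E=E^*$ is supported on $0\le j-i\le k$, and still $\Phi(E)=\phi$.

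Let $\Lambda$ be half the diagonal part of $E$. The matrix $\Lambda L+L\Lambda$ is fixed by $*$. It is killed by $\Phi$, because $V=\ker L=\ker L^t$. Subtracting it from $E$ removes the entries with $j=i$, and by symmetry those with $j=i+k$. The result is a tangent vector to $\cP_\eps$ that maps to $\phi$.

This proves transversality. The dimension is \eqref{eq:dimP} minus \eqref{eq:dimB}, which equals $N$ because $\sum m_\zeta=k$.
\end{proof}

\subsection{Existence}
Suppose that a non-zero polynomial satisfies $g(z)=\eps(g)z^{\deg g}g(1/z)$ for a sign $\eps(g)$. Expanding both sides at $\zeta=\pm1$ gives
\begin{equation}\label{eq:parity}
(-1)^{\ord_\zeta g}=\eps(g)\,\zeta^{\deg g}.
\end{equation}
This applies to $g_S(z):=\prod_{y\in S}(1-z/y)$ for any finite set $S$ closed under inversion. Here $\eps(g_S)=-1$ if and only if $1\in S$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Propositions \ref{prop:normal} and \ref{prop:dimension}, only the criterion for non-emptiness remains. Let $P\in Z(s,\eps,m)$. Conditions (a) and (c) follow from Proposition \ref{prop:dimension} and its proof. The polynomial $\det P$ has degree $k$ and vanishes to order at least $m_\zeta$ at each $\zeta$. The order is therefore exactly $m_\zeta$, and (b) is \eqref{eq:parity} for $\det P$.

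Conversely, assume (a), (b) and (c). We need a $d$-periodic operator satisfying \eqref{eq:symmetric}, with kernel in $\CC^n_s$, on which $T^d$ has multiplicities $m$. There are three cases.

\emph{Every $m_\zeta$ is $0$ or $d$.} Let $g=g_S$ for $S=\{\zeta:m_\zeta=d\}$, so that $\deg g=k'$. By \eqref{eq:parity}, we have $\kappa_\zeta(d/2-m_\zeta)=\eps\eps(g)d/2$ for $\zeta=\pm1$. Thus $N=d(\eps\eps(g)-1)/2$, and (c) gives $\eps(g)=\eps$. We take $P$ to be the scalar matrix $g(z)$.

\emph{$d$ is odd.} For $\zeta=\pm1$, the $d^{th}$ roots of $\zeta$ are $\zeta$ itself and $(d-1)/2$ inverse pairs. By (a), there is a set $S$, closed under inversion, consisting of $m_\zeta$ of the $d^{th}$ roots of each $\zeta$. It contains $1$ exactly when $m_1$ is odd. So $\eps(g_S)=\eps$ by (b), and we take $L=g_S(T)$.

\emph{$d=2h$ is even, and $0<m_{\zeta_0}<d$ for some $\zeta_0$.} We construct an operator of period $2$. By (b), $m_{1}$ and $m_{-1}$ are even. We can therefore choose numbers $\mu_y\in\{0,1,2\}$, for $y^{n/2}=s$, with
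\[
\mu_y=\mu_{1/y},\qquad \mu_{\pm1}\ne1,\qquad \sum_{y^h=\zeta}\mu_y=m_\zeta.
\]
Let $f$ and $g$ be the polynomials $g_S$ for the sets $\{\mu_y=1\}$ and $\{\mu_y=2\}$ respectively. We claim that $\mu$ can be chosen so that $f\ne1$ or $\eps(g)=\eps$.

If $\zeta_0\neq\pm1$, put $\mu_y=1$ at one $h^{th}$ root of $\zeta_0$, and distribute $m_{\zeta_0}-1\le 2(h-1)$ over the others. If $\zeta_0=\pm1$ has a non-real $h^{th}$ root $y$, put $\mu_y=\mu_{1/y}=1$, and distribute $m_{\zeta_0}-2\le2(h-2)$ over the others. The remaining possibility is $\zeta_0=1$, $h=2$, $m_1=2$. Here we may put $\mu_y=2$ at either $y=1$ or $y=-1$, and the two choices give opposite values of $\eps(g)$. This proves the claim.

If $f=1$, take the $2$-periodic operator whose $2\times2$ symbol is the scalar $g(z)$. Otherwise write $\deg f=2\nu$, and set $\eps'=\eps\eps(g)$ and $A=1+\eps'z^\nu$. Then $z^{-\nu}(A^2-f)$ is a polynomial in $z+1/z$ of degree less than $\nu$. Each of its linear factors is a multiple of $(z-\rho)(1/z-\rho)$ for some $\rho$. So it equals $\eps'B(z)B(1/z)$ for a polynomial $B$ of degree less than $\nu$. The matrix
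\[
Q(z)=\begin{pmatrix}A(z)&B(z)\\ \eps'z^\nu B(1/z)&A(z)\end{pmatrix}
\]
has determinant $f$, is upper unitriangular at $0$, and satisfies $Q(z)=\eps'z^\nu Q(1/z)^t$. Since $\deg g+\nu=k/2$, the $2$-periodic operator with symbol $gQ$ satisfies \eqref{eq:symmetric}. The roots of $f$ are simple and distinct from those of $g$, so this symbol has corank $\mu_y$ at each $y$. Thus $T^2$ has multiplicities $\mu$ on the kernel, and $T^d$ has multiplicities $m$.
\end{proof}

\section{The totally positive fixed points}\label{sec:positive}

In this section $s=(-1)^{k-1}$. The cyclic shift $\sigma(V):=TV$ then permutes the Pl\"ucker coordinates, and so preserves $\Gr(k,n)_{>0}$. The twist also preserves $\Gr(k,n)_{>0}$ \cite{MarshScott,MullerSpeyer}.

\subsection{A convex invariant function}
Index Pl\"ucker coordinates by partitions in a $k\times(n-k)$ rectangle, normalized by $p_\emptyset=1$. We need two facts about the coordinates $p_{a\times b}$ of rectangular partitions.

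First, they give a diffeomorphism $\Gr(k,n)_{>0}\to\RR_{>0}^{k(n-k)}$, and every Pl\"ucker coordinate is a Laurent polynomial in them with non-negative coefficients \cite{Postnikov,Scott}; see also \cite{RW}.

The second concerns the ratios of Pl\"ucker coordinates
\[
\alpha_i:=\frac{\det(v_i,\dots,v_{i+k-2},v_{i+k})}{\det(v_i,\dots,v_{i+k-1})}=-\frac{c_{i,i+k-1}}{c_{i,i+k}}.
\]
Their sum $W=\alpha_1+\dots+\alpha_n$ is the Pl\"ucker coordinate superpotential at $q=1$. In the variables $z_{ab}=p_{a\times b}/p_{(a-1)\times(b-1)}$, it is
\begin{equation}\label{eq:ladder}
W=z_{11}+\sum_{a<k,\ b}\frac{z_{a+1,b}}{z_{ab}}+\sum_{a,\ b<n-k}\frac{z_{a,b+1}}{z_{ab}}+\frac1{z_{k,n-k}}.
\end{equation}
This is due to Marsh--Rietsch \cite[Theorem 4.6 and \S6.3]{MarshRietsch}; we use the form given in \cite[\S5]{Kalashnikov}. Each $z_{ab}$ and each $1/z_{ab}$ is a product of terms of \eqref{eq:ladder}. The sublevel sets of $W$ on $\Gr(k,n)_{>0}$ are therefore compact.

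Let $H$ be the group of positive diagonal matrices modulo scalars. An element $h$ multiplies $\alpha_i$ by $h_{i+k}/h_{i+k-1}$, so $H$ acts freely on $\Gr(k,n)_{>0}$. It acts by translations in the coordinates $\log p_{a\times b}$. These coordinates make
\[
X:=\Gr(k,n)_{>0}/H
\]
a real vector space of dimension $(k-1)(n-k-1)$. Cramer's rule shows that all the $\gamma_i$ have sign $(-1)^k$ on $\Gr(k,n)_{>0}$. By \eqref{eq:equivariance} and Lemma \ref{lem:transpose}, $\sigma$ and $\tau$ induce commuting diffeomorphisms of $X$ with
\begin{equation}\label{eq:relations}
\sigma^n=1,\qquad\tau^2=\sigma^k.
\end{equation}
They generate a finite group $\Gamma$, which fixes the class $x_0$ of $V_0$.

\begin{lem}\label{lem:convex}
There is a smooth $\Gamma$-invariant function $F:X\to\RR_{>0}$ with compact sublevel sets and positive definite Hessian.
\end{lem}

\begin{proof}
The product $f=\alpha_1\cdots\alpha_n$ is invariant under $H$ and $\sigma$. By \eqref{eq:relations}, $F:=f+f\circ\tau$ is a $\Gamma$-invariant function on $X$.

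Every $H$-orbit contains a point at which all the $\alpha_i$ are equal, and there $W=nf^{1/n}$. Hence $\{F\le C\}$ is a closed subset of the image of $\{W\le nC^{1/n}\}$, and is compact.

By Lemma \ref{lem:transpose}, $\alpha_i\circ\tau=-c_{i+k-1,i+k}$. This is again a ratio of Pl\"ucker coordinates, since
\[
-c_{j,j+1}=\frac{\det(v_j,v_{j+2},\dots,v_{j+k})}{\det(v_{j+1},\dots,v_{j+k})}.
\]
The denominators in $f$ and $f\circ\tau$ are cyclically consecutive minors, and these are indexed by rectangles. So $F$ is a Laurent polynomial in the $p_{a\times b}$ with positive coefficients. Each of its monomials is $H$-invariant, and thus $F=\sum C_\lambda e^{\lambda}$ for finitely many linear forms $\lambda$ on $X$ and constants $C_\lambda>0$. The forms $\lambda$ span the dual of $X$, as otherwise $F$ would be constant along a line. The Hessian $\sum C_\lambda e^\lambda\,\lambda\otimes\lambda$ is therefore positive definite.
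\end{proof}

\subsection{The tangent space at $V_0$}
Put $\xi=e^{\pi\sqrt{-1}/n}$.

\begin{prop}\label{prop:eigenvalues}
The space $T_{x_0}X\otimes\CC$ has a basis indexed by the pairs $0<a<k$, $0<b<n-k$, on which $\sigma$ acts by $\xi^{2(a+b)}$ and $\tau$ acts by $-(-1)^a\xi^{k(a+b)}$.
\end{prop}

\begin{proof}
For $z^n=s$, let $e_z\in\CC^n_s$ be the sequence $(z^i)$. Then $V_0$ is spanned by the $e_z$ with $z$ in
\[
S=\{\xi^{k-1},\xi^{k-3},\dots,\xi^{1-k}\}.
\]
The tangent space $\Hom(V_0,\CC^n_s/V_0)$ of the Grassmannian has a basis $E_{z,y}$, for $z\in S$ and $y\notin S$, where $E_{z,y}$ sends $e_z$ to $e_y$ and the other basis vectors of $V_0$ to zero. The shift multiplies $E_{z,y}$ by $y/z\neq1$.

Fix $0<l<n$ and $\omega=\xi^{2l}$, and put
\[
a_0=\max(0,k+l-n),\qquad a_1=\min(k,l).
\]
The $\omega$-eigenspace $U$ of $\sigma$ has dimension
\[
\#\{z\in S:\omega z\notin S\}=\min(k,n-k,l,n-l)=a_1-a_0.
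\]
The Lie algebra of $H$ contributes one line to $U$, spanned by the action of $\diag(\omega^i)$. By \eqref{eq:equivariance}, $\tau$ acts on this line by $-1$. The quotient $\overline U$ is the $\omega$-eigenspace in $T_{x_0}X\otimes\CC$. By \eqref{eq:relations}, $\tau$ is diagonalizable on $\overline U$ with eigenvalues $\pm\xi^{kl}$. It remains to find its trace.

Let $p(x)=\prod_{u\in S}(x-u)$, and let $\ell_u(x)=p(x)/((x-u)p'(u))$ be the Lagrange polynomials. Deform $V_0$ by replacing $e_z$ with $e_z+te_y$, where $y=\omega z\notin S$. To first order in $t$, the columns of the twist are
\[
w_i=\Big(u^{-i}\big(\ell_u(0)-t\,\omega^i\ell_z(0)\ell_u(y)\big)\Big)_{u\in S}.
\]
Indeed, \eqref{eq:twist} follows from the identity $\sum_u u^j\ell_u(x)=x^j$ for $0\le j<k$, used at $x=0$ and $x=y$. Row $u$ of the twisted matrix is thus proportional to
\[
e_{1/u}-t\,\frac{\ell_z(0)\ell_u(y)}{\ell_u(0)}\,e_{\omega/u}.
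\]
Taking $u=1/z$, the diagonal entry of $d\tau$ at $E_{z,\omega z}$ is
\[
-\frac{p(\omega z)}{z\,p'(z)\,(\omega z^2-1)}=-\operatorname*{Res}_{x=z}\theta,
\qquad\text{where}\quad
\theta:=\frac{p(\omega x)\,dx}{x\,p(x)\,(\omega x^2-1)}.
\]
The form $\theta$ is regular at infinity. Apart from the points $z\in S$ with $\omega z\notin S$, its only poles are $0$ and the two solutions $\pm\xi^{-l}$ of $\omega x^2=1$. So the trace of $\tau$ on $U$ is the sum of the residues at these three points.

The residue at $0$ is $-1$, which accounts for the line coming from $H$. For the other two, note that
\[
p(\omega x)=(-\omega x)^k\,p\big(1/(\omega x)\big),
\]
and that $x\mapsto1/(\omega x)$ fixes $\pm\xi^{-l}$ with derivative $-1$. The residue at such a point $x$ is therefore $\frac12(-x)^{-k}$ if $x\notin S$, and $-\frac12(-x)^{-k}$ if $x\in S$. Now $\xi^{-l}\in S$ exactly when $k-l$ is positive and odd, and $-\xi^{-l}\in S$ exactly when $k+l-n$ is positive and odd. The trace on $\overline U$ is thus
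\[
\frac{(-1)^{a_1}+(-1)^{a_0}}2\,\xi^{kl}=\sum_{a_0<a<a_1}-(-1)^a\xi^{kl}.
\]
This sum has $\dim\overline U$ terms, each equal to $\pm\xi^{kl}$, so its terms are the eigenvalues. Setting $b=l-a$, the condition $a_0<a<a_1$ becomes $0<a<k$, $0<b<n-k$.
\end{proof}

\subsection{Fixed loci}
We can now treat the twist composed with any power of the shift.

\begin{thm}\label{thm:shifted}
For $j\in\ZZ$, the fixed locus of $\sigma^j\tau$ on $X$ is a submanifold diffeomorphic to $\RR^{D_j}$. Here $D_j$ is the number of pairs $0<a<k$, $0<b<n-k$ for which
\[
\frac{(k+2j)(a+b)}n-a
\]
is an odd integer.
\end{thm}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:convex}. Its differential at $x_0$ is invariant under $\sigma$, which does not have $1$ as an eigenvalue there. So $x_0$ is a critical point. By strict convexity it is the only one, and it is a non-degenerate minimum.

The map $g=\sigma^j\tau$ has finite order, so each component of its fixed locus $X^g$ is a closed submanifold. Its tangent space at any point is the fixed space of $dg$. Choose a $\Gamma$-invariant Riemannian metric. At a point of $X^g$, the gradient of $F$ is fixed by $dg$, and so is tangent to $X^g$. Hence $x_0$ is the only critical point of $F|_{X^g}$. Since $F$ attains a minimum on every component, $X^g$ is connected.

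By the Morse lemma, a small sublevel set of $F|_{X^g}$ is a disc. As $F$ is proper and has no other critical points, the gradient flow identifies the rest of $X^g$ with the product of the boundary sphere and a ray \cite[\S\S2--3]{Milnor}. So $X^g$ is diffeomorphic to its tangent space at $x_0$. This has dimension $D_j$ by Proposition \ref{prop:eigenvalues}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We have $D_0=D$. If the class of $V$ is fixed by $\tau$, then $\tau(V)=hV$ for a unique $h\in H$, which depends smoothly on $V$. By \eqref{eq:equivariance}, $h^{1/2}V$ is the unique fixed point in the orbit of $V$. The fixed points in $\Gr(k,n)_{>0}$ are therefore the image of a smooth section over $X^\tau$.
\end{proof}

\begin{rem}
Marsh--Scott \cite{MarshScott} use a different normalization, in which each new column is a cross product of the $k-1$ preceding columns. Their map induces $\tau^{-1}$ on $X$. It acts on the Lie algebra of $H$ with eigenvalues $\omega+\dots+\omega^{k-1}$, for $\omega^n=1$, $\omega\ne1$. None of these is $1$, since that would give $2\omega=1+\omega^k$. Fixed points again lift uniquely, so Theorem \ref{thm:positive} holds for this version as well.
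\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
We begin with the count. If $d=1$, every fixed point is pure. Each $P$ is then $g_S$, for a set $S$ of $k$ roots of $z^n=s$ that is closed under inversion. By Proposition \ref{prop:normal}, each fixed point arises from exactly two triples $(\pm\delta,s,S)$. Let $M=\binom{\lfloor (n-1)/2\rfloor}{\lfloor k/2\rfloor}$. If $n$ is odd, there are $M$ sets $S$ for each $s$. If $n$ is even, then $k$ is odd, and there are $2M$ sets for $s=1$ and none for $s=-1$. In both cases there are $2^{n-1}M$ fixed points.

$(3)\Rightarrow(2)$. The summands of a shuffle again satisfy (3). So it suffices to show that $N\le0$ for every non-empty $Z(s,\eps,m)$, when $d=2$ and $k\in\{2,n-2\}$, and when $(k,n)=(3,6)$.

In the first case, the number of $\zeta$ with $m_\zeta=1$ is even and at most $\min(k,n-k)=2$. If it is $0$, we computed in \S\ref{sec:construction} that $N\le0$. If it is $2$, the polynomial $g=g_S$ for $S=\{\zeta:m_\zeta=2\}$ has degree $k'-1$. Then \eqref{eq:parity} gives $\kappa_\zeta(1-m_\zeta)=\eps\eps(g)\zeta$ for $\zeta=\pm1$, so $N=0$.

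In the second case, (a) forces $s=1$, and $\kappa_1=-\kappa_{-1}$. By (b), the root with $\kappa_\zeta=1$ has multiplicity $0$ or $2$, and the other has multiplicity $3$ or $1$. Both possibilities give $N=0$.

$(2)\Rightarrow(1)$. This is immediate from Theorem \ref{thm:positive}.

$(1)\Rightarrow(3)$. If (3) fails, then $d\ge2$, $3\le k\le n-3$ and $n\ge7$. Let $l=n'\lfloor d/2\rfloor$. Then $kl/n$ is an integer, and $n/3\le l\le n/2$, so $\min(k,n-k,l,n-l)\ge3$. The rectangle therefore contains two pairs $(a,b)$ with $a+b=l$ and consecutive values of $a$. For one of them $kl/n-a$ is odd, so $D>0$.
\end{proof}

\section{Examples}\label{sec:examples}

A totally non-negative point whose cyclically consecutive minors are non-zero is totally positive \cite{Postnikov}. So $\Gr(k,n)_{>0}$ is open and closed in the real locus of $\Gr(k,n)^\circ$. At a totally positive fixed point every $\gamma_i$ equals $(-1)^k$, and no sign change is needed in Proposition \ref{prop:normal}. By Theorem \ref{thm:positive}, the totally positive fixed points are thus exactly the real component through $V_0$ of one variety $Z((-1)^{k-1},(-1)^k,m)$.

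\begin{eg}[$\Gr(3,9)$]
Here $d=3$, $s=1$ and $\eps=-1$. We have $P(z)=P_0-zP_0^t$, where
\[
P_0=\begin{pmatrix}1&-u&v\\0&1&-w\\0&0&1\end{pmatrix},
\]
and
\[
\det P(z)=(1-z)\big((1-z)^2+(u^2+v^2+w^2-uvw)z\big).
\]
At $V_0$ the determinant is $1-z^3$, and $u=v=w=1+2\cos(2\pi/9)$. The surface
\[
u^2+v^2+w^2-uvw=3
\]
has no real point with a coordinate equal to $2$. For each $u>2$, it meets the quadrant $v,w>0$ in one branch of a hyperbola. The totally positive fixed points therefore form the sheet $u,v,w>2$, in agreement with $D=2$. Taking $u=3$ and $v=w=r:=\sqrt6$ gives the totally positive fixed point
\[
\begin{pmatrix}
1&0&0&1&3&2r&4&3&r\\
0&1&0&-3&-8&-5r&-9&-5&-r\\
0&0&1&r&2r&7&2r&r&1
\end{pmatrix}.
\]
It differs from $V_0$, since its operator does not have constant coefficients.
\end{eg}

\begin{eg}[$\Gr(k,2k)$]
Here $D$ counts the pairs $0<a,b<k$ with $b-a\equiv2 \pmod 4$. For $k=2,3,\dots,8$ it equals $0,0,2,4,6,8,12$, and it grows like $k^2/4$. We can compare this with Theorem \ref{thm:all}. For $k=5$, the point $V_0$ has $\eps=-1$, $m_1=3$ and $m_{-1}=2$, so \eqref{eq:N} gives $N=\frac12(12-5+\frac12+\frac12)=4$.
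\end{eg}

\begin{eg}[$\Gr(4,10)$]\label{eg:exotic}
Take $s=1$ and $\eps=-1$, and let $m_\zeta=1$ at the four primitive fifth roots of unity. Then $N=0$. The elements of $\cP_{-1}$ are
\[
P(z)=\begin{pmatrix}1-z^2&x+yz\\-yz-xz^2&1-z^2\end{pmatrix},
\]
and $\det P=1+z+z^2+z^3+z^4$ if and only if $xy=1$ and $x^2+y^2=3$. This gives four fixed points. None of them is a sign change of one of Karp's points: those have $1\notin S$, hence $\eta=1$, whereas here $\eta=-1$.
\end{eg}

\begin{eg}[Convex self-dual polygons]\label{eg:selfdual}
The space $X$ parametrizes labelled convex $n$-gons in $\RR\mathbb P^{k-1}$ up to projective equivalence. A class is fixed by $\sigma^j\tau$ when some projective duality sends each vertex $v_i$ to the hyperplane through $v_{i+j+1},\dots,v_{i+j+k-1}$. By Theorem \ref{thm:shifted}, these polygons form a cell for all $k$, $n$ and $j$.

For $k=3$ they are the convex $r$-self-dual polygons in the sense of \cite{FT}, with $r=2j+3$. Suppose that $n\ge5$ and $0<r\le n$. A value $l=a+b$ can contribute to $D_j$ only if $n$ divides $rl$. Each such $l$ with $3\le l\le n-3$ contributes exactly once, while $l=2$ and $l=n-2$ contribute only when $r=n$. The cell therefore has dimension $n-3$ if $r=n$, dimension $r-3$ if $n=2r$, and dimension $\gcd(r,n)-1$ otherwise. These are the dimensions of the complex moduli spaces found by Fuchs--Tabachnikov.
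\end{eg}

\end{document}
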